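\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Kostrikin's Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ch{\widehat{\mathbb{C}}}
\def\disk{\mathbb{D}}
\def\Tc{\mathcal{T}}
\def\Gc{\mathcal{G}}
\def\Vc{\mathcal{V}}
\def\al{\alpha}
\def\be{\beta}
\def\da{\delta}
\def\la{\lambda}
\def\ta{\theta}
\def\Om{\Omega}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\rad{\operatorname{rad}}
\def\Cr{\operatorname{Cr}}

\begin{document}
\title{Multipliers of conservative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the repelling multipliers of polynomials whose
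critical points are all fixed. This proves Kostrikin's conjecture up
to a factor of $3$ in the logarithm of the multiplier, and in its
exact form for all but a vanishing proportion of such polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a complex polynomial of degree $d\ge 2$, and let $\Cr(f)$
be the set of its critical points in $\C$. The \emph{multiplier} of a
fixed point $\al$ of $f$ is the number $f'(\al)$.

\begin{dfn}[Conservative polynomials]
The polynomial $f$ is \emph{conservative} if $f(c)=c$ for every
$c\in\Cr(f)$.
\end{dfn}

A conservative polynomial is hyperbolic, so its non-critical fixed
points are repelling. The question is how weakly they can repel. The
polynomial $z^d+\frac{d}{d-1}z$ is conservative, and it is expected to
be the worst case.

\begin{conj}
If $\la$ is the multiplier of a non-critical fixed point of a
conservative polynomial of degree $d$, then
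\begin{equation}\label{e:K}
|\la|\ge \frac{d}{d-1}.
\end{equation}
\end{conj}

This problem goes back to Smale \cite{Sm} and Kostrikin \cite{Ko}; we
take its name from \cite{Cr}. It is a special case of Smale's mean
value conjecture, which says that if $f(0)=0$ and $f'(0)\ne0$, then
$|f(c)/c|\le(1-1/d)|f'(0)|$ for some $c\in\Cr(f)$. Smale's conjecture
holds for $d\le 4$ \cite{Ti}, but it has recently been disproved in
general, see \cite{AC, Goe, JN}. Thus \eqref{e:K} cannot be deduced
from it. The closest earlier result on \eqref{e:K} is due to Crane
\cite{Cr}, who used the holomorphic fixed point formula to show that
$\la$ avoids a small disk tangent to the unit circle at $1$. This does
not bound $|\la|-1$ from below, and we have found no bound of
polynomial order in $1/d$ in the literature.

Our first theorem gives a bound of the conjectured order. It is a mean
value inequality for arbitrary polynomials, with distances replaced by
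conformal radii. Write $\rad(\Om,z)$ for the conformal radius at $z$
of a simply connected domain $\Om\subsetneq\C$.

\begin{dfn}[Chebotarev radius]
For a non-empty finite set $E\subset\C$ and a point $z\in\C\sm E$, let
$R(z,E)$ be the supremum of $\rad(\Om,z)$ over all simply connected
domains $\Om$ with $z\in\Om\subset\C\sm E$.
\end{dfn}

By the Koebe theorem, $0<R(z,E)<\infty$.

\begin{thmA}
Let $f$ be a polynomial of degree $d\ge2$ whose set $V=f(\Cr(f))$ of
critical values has $m$ elements. If $f(z)\notin V$, then
\begin{equation}\label{e:A}
|f'(z)|\,R(z,\Cr(f))\ge 2^{1/(2m-1)}\,R(f(z),V).
\end{equation}
In particular, if $f$ is conservative, then the multiplier $\la$ of
any non-critical fixed point of $f$ satisfies
$$
|\la|\ge 2^{1/(2m-1)}>\Big(\frac d{d-1}\Big)^{1/3}.
$$
\end{thmA}

Hence the smallest possible value of $\log|\la|$ in degree $d$ lies
between $\frac13\log\frac d{d-1}$ and $\log\frac d{d-1}$.

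To state Theorem B, we need the combinatorics of a conservative
polynomial $f$. Denote by $\da(c)$ the local degree of $f$ at
$c\in\Cr(f)$. The immediate basin of $c$ contains $\da(c)-1$ invariant
internal rays, and they land at repelling fixed points. Tischler
\cite{Ti} proved that the closures of all these rays form a tree whose
vertices are the $d$ fixed points of $f$. Color the critical vertices
white and the others black. He also proved that this gives a bijection
between affine conjugacy classes of conservative polynomials of degree
$d$ and bicolored plane trees with $d-1$ edges, up to orientation
preserving equivalence; see also \cite[Theorem 2.1]{Pa}.

\begin{dfn}[Valency]
The tree just described is the \emph{Tischler tree} $\Tc$ of $f$. The
\emph{valency} of a repelling fixed point is the number of edges of
$\Tc$ ending at it.
\end{dfn}

A repelling fixed point of valency $k$ is the landing point of $k$
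invariant external rays (Lemma~\ref{l:rays}). The
Pommerenke--Levin--Yoccoz inequality \cite{Hu} therefore gives
$\log|\la|\le (2\log d)/k$. Theorem B reverses this inequality up to
logarithmic factors. Throughout, we set
$$
L=1+2\log d.
$$

\begin{thmB}
Let $\al$ be a repelling fixed point of a conservative polynomial of
degree $d$, with multiplier $\la$ and valency $k$. If $c_1,\dots,c_k$
are the neighbors of $\al$ in $\Tc$, then
$$
\frac1{\log|\la|}\le\sum_{i=1}^k\big(1+\log(d\,\da(c_i))\big)\le kL.
$$
\end{thmB}

Combining these estimates with the fixed point formula, we reach the
exact constant in the following cases.

\begin{thmC}
Let $f$ be a conservative polynomial of degree $d$ with $m$ distinct
critical points, and let $\al$ be a repelling fixed point of valency
$k$. Then \eqref{e:K} holds at $\al$ under any one of these
conditions:
\begin{enumerate}
\item $m\le d/3$;
\item $k\le (d-1)/L$;
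\item $k\ge (d-1)\big(1-\frac1{3L}\big)$.
\end{enumerate}
Among the conjugacy classes of conservative polynomials of degree $d$,
the proportion of those for which \eqref{e:K} fails at some repelling
fixed point is at most $4d^3\,2^{-(d-1)/L}$.
\end{thmC}

We do not prove the full conjecture. What remains open is the case
where $m>d/3$ and $k$ lies strictly between the bounds in (2) and (3).
There Theorem A falls short by a factor of less than $3$ in
$\log|\la|$.

The proof of Theorem A uses the classical solution of Chebotarev's
problem and Dubinin's dissymmetrization \cite{Du}. The proof of
Theorem B exploits the fact that certain arcs have two disjoint lifts
homotopic to themselves. This feature of critically fixed maps comes
from the work of Pilgrim and Tan \cite{PT}, and playing off disjoint
lifts against a modulus is familiar from Thurston's theory \cite{DH}.

\medskip

{\footnotesize \emph{Notation:} $\disk$ is the open unit disk, $\Ch$
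is the Riemann sphere, and $K(f)$ is the filled Julia set of $f$. A
\emph{test function} is a continuous real function whose weak gradient
is locally square integrable. We write $D_X(u)=\int_X|\nabla u|^2$ for
its Dirichlet integral over $X$; this integral is invariant under
conformal and anticonformal maps.}

\section{Proof of Theorem A}

We continue the Riemann map of an extremal domain beyond the unit
disk, and then lift it by $f$.

\subsection{Extremal domains}

The following solution of Chebotarev's problem is due to Lavrentiev
and Gr\"otzsch; see \cite[Chapter IV]{Gol} and \cite[\S 23]{St}.

\begin{thm}\label{t:cheb}
Let $E\subset\C$ be a non-empty finite set, and let $w_0\in\C\sm E$.
The supremum $R(w_0,E)$ is attained on a domain $\Om$. Let
$\psi:\disk\to\Om$ be a Riemann map with $\psi(0)=w_0$. Then the
quadratic differential $-(d\zeta/\zeta)^2$, where
$\zeta=\psi^{-1}(w)$, extends to a rational quadratic differential on
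$\Ch$. Its poles other than $w_0$ are simple and belong to
$E\cup\{\infty\}$. The set $T=\Ch\sm\Om$ is a finite tree made of
trajectories of this differential and their endpoints.
\end{thm}

Declare the vertices of $T$ to be the points of $E\cup\{\infty\}$ and
the zeros of the differential. Suppose that $E$ has $m$ elements and
that $s$ vertices lie outside $E\cup\{\infty\}$. At least three edges
meet at each of these $s$ vertices, and $T$ has $m+s$ edges. Hence
$2(m+s)\ge m+1+3s$. Thus $s\le m-1$, and $T$ has at most $2m-1$ edges.

The map $\psi$ extends continuously to the unit circle. The preimages
of the vertices divide the circle into
\begin{equation}\label{e:N}
N\le 4m-2
\end{equation}
open arcs. Each open edge of $T$ is the homeomorphic image of two of
these arcs, $I$ and $I^*$. Arc length on both of them corresponds to
the length defined by the quadratic differential. Therefore there is a
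constant $\kappa_I$ of modulus one such that
$\tau_I(\zeta)=\kappa_I/\zeta$ maps $I$ onto $I^*$, and
$\psi\circ\tau_I=\psi$ on $I$.

Let $S_I=\{t\zeta\,|\,t>0,\ \zeta\in I\}$, and let $G$ be the union of
$\disk$ and all the sectors $S_I$. Thus $G$ is the plane with $N$
radial slits running from the unit circle to infinity. Define $\Psi$
on $G$ by setting $\Psi=\psi$ on $G\cap\overline\disk$ and
$\Psi=\psi\circ\tau_I$ on $S_I\sm\disk$.

\begin{lem}\label{l:Psi}
The map $\Psi:G\to\C\sm E$ is holomorphic, and $\Psi\circ\tau_I=\Psi$
on $S_I$. If $\Psi(\zeta)=\Psi(\zeta')$ and $\zeta\ne\zeta'$, then
$\zeta\in S_I$ and $\zeta'=\tau_I(\zeta)$ for some $I$.
\end{lem}

\begin{proof}
The map $\Psi$ is continuous, and it is holomorphic off the unit
circle. Hence it is holomorphic. Its values lie in $\Om$ or in open
edges of $T$, so they avoid $E\cup\{\infty\}$. The identity follows
from the definition, since $\tau_{I^*}=\tau_I$ is an involution. Each
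point of $G\sm\overline\disk$ is paired by some $\tau_I$ with a point
of $\disk$, and distinct points have distinct partners. The last claim
follows, because $\psi$ is injective on $\disk$ and identifies only
the points $\zeta$, $\tau_I(\zeta)$ on the arcs.
\end{proof}

\subsection{Radial slits}

The next lemma is due to Dubinin. We include the short proof, which is
his dissymmetrization \cite{Du}.

\begin{lem}\label{l:slits}
If $G$ is the plane with $N$ radial slits running from the unit circle
to infinity, then $\rad(G,0)\ge 4^{1/N}$.
\end{lem}

\begin{proof}
Let $G^*$ be the domain whose slits start at the $N$-th roots of
unity. It is the image of $\disk$ under the map
$\zeta\mapsto 4^{1/N}\zeta(1+\zeta^N)^{-2/N}$, so
$\rad(G^*,0)=4^{1/N}$. Let $g^*$ be its Green function with pole $0$,
extended by zero. Set $a=\pi/N$.

We construct a continuous piecewise linear function $h$ from the
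circle to $[0,a]$ with slopes $\pm1$. It will vanish at the arguments
of the slits of $G$ and take all but finitely many values exactly $2N$
times. Let $\ell_1,\dots,\ell_N$ be the lengths of the arcs between
the slits. Over an arc with $\ell_j\le 2a$, the graph of $h$ is a tent
of height $\ell_j/2$. This tent misses the interval of values
$[\ell_j/2,a]$. Since $\sum\ell_j=2aN$, we can cut the missed
intervals into finitely many pieces and distribute them among the arcs
with $\ell_j>2a$, so that such an arc receives total length
$\ell_j/2-a$. Over such an arc, $h$ rises to $a$ and then descends to
$0$. For each piece $[s,t]$ assigned to the arc, it makes a detour
from $t$ to $s$ and back on the way up.

Set $u(re^{i\ta})=g^*(re^{ih(\ta)})$. This function vanishes on the
slits of $G$ and at infinity. By the dihedral symmetry of $g^*$, the
Dirichlet integral of $u$ over $\{u<t\}$ equals that of $g^*$ over
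$\{g^*<t\}$, which is $2\pi t$. For large $t$, the set $\{u\ge t\}$
contains a disk about $0$ of radius $\rho=4^{1/N}e^{-t}(1+o(1))$. The
condenser formed by this disk and $\Ch\sm G$ has capacity
$2\pi/(\log(\rad(G,0)/\rho)+o(1))$. By the Dirichlet principle, this
capacity is at most $2\pi/t$. Let $t\to\infty$.
\end{proof}

\subsection{Lifting the continued map}

\begin{proof}[Proof of Theorem A]
Apply the construction above to $E=V$ and $w_0=f(z)$. The domain $G$
is simply connected, and $f$ is a covering over $\C\sm V$. Hence there
is a holomorphic map $\chi:G\to\C\sm\Cr(f)$ with $f\circ\chi=\Psi$ and
$\chi(0)=z$. We claim that $\chi(G)$ lies in a simply connected domain
disjoint from $\Cr(f)$.

Fix $c\in\Cr(f)$, and choose a holomorphic branch $l$ of
$\log(\chi-c)$ on $G$. Let us show that $l$ is constant on the fibers
of $\chi$. Suppose that $\chi(\zeta)=\chi(\zeta')$ with
$\zeta\ne\zeta'$. By Lemma~\ref{l:Psi}, we have $\zeta\in S_I$ and
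$\zeta'=\tau_I(\zeta)$ for some $I$. The maps $\chi$ and
$\chi\circ\tau_I$ are lifts of $\Psi|_{S_I}$ that agree at $\zeta$, so
they agree on $S_I$. Consequently $l-l\circ\tau_I$ is constant on
$S_I$.

To find this constant, take $\xi\in I$. The union of the radii
$[0,\xi]$ and $[0,\tau_I(\xi)]$ is mapped by $\chi$ onto a closed
curve $\gamma$, and by $\Psi$ onto a Jordan curve, with only the two
endpoints identified. Thus $\gamma$ is a Jordan curve on which $f$ is
injective. By the argument principle, $f$ takes each value off
$f(\gamma)$ at most once inside $\gamma$. Hence $f$ has no critical
point inside $\gamma$, and $\gamma$ has winding number zero about $c$.
This means that $l(\xi)=l(\tau_I(\xi))$, and so $l(\zeta)=l(\zeta')$.

Since $\chi$ is open, $l$ descends to a continuous branch of
$\log(w-c)$ on $\chi(G)$. Therefore $c$ belongs to the component $Z$
of $\Ch\sm\chi(G)$ that contains $\infty$. This holds for all
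$c\in\Cr(f)$, so the simply connected domain $\Om'=\Ch\sm Z$ proves
the claim.

By the Schwarz lemma, which does not require $\chi$ to be injective,
$$
R(z,\Cr(f))\ge\rad(\Om',z)\ge|\chi'(0)|\rad(G,0)
=\frac{R(f(z),V)}{|f'(z)|}\,\rad(G,0).
$$
Now \eqref{e:A} follows from Lemma~\ref{l:slits} and \eqref{e:N}.

If $f$ is conservative and $z$ is a non-critical fixed point, then
$V=\Cr(f)$, and the two radii in \eqref{e:A} cancel. Finally,
$m\le d-1$ gives
$$
\frac{\log 2}{2m-1}>\frac{\log2}{2(d-1)}>\frac1{3(d-1)}
>\frac13\log\frac d{d-1}.\qedhere
$$
\end{proof}

\section{Invariant rays of conservative polynomials}

From now on, $f$ is conservative. Its filled Julia set is connected
and locally connected. Set $\da(\infty)=d$. For
$p\in\Cr(f)\cup\{\infty\}$, the immediate basin $U_p$ of $p$ contains
no other critical point. Hence a B\"ottcher coordinate $\zeta$ maps
$U_p$ conformally onto $\disk$ and conjugates $f$ with
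$\zeta\mapsto\zeta^{\da(p)}$.

\subsection{Faces}

A vertex of $\Tc$ of valency $k$ has $k$ \emph{corners}, which lie
between cyclically consecutive edges.

\begin{lem}\label{l:rays}
Exactly one invariant external ray lands in each corner of each black
vertex of $\Tc$.
\end{lem}

\begin{proof}
Let $\al$ be a black vertex. A finite non-zero number of external rays
land at $\al$, and each sector between consecutive rays contains one
component of $K(f)\sm\{\al\}$; see \cite[\S 18]{Mi} and
\cite[Chapter 6]{Mc}. The map $f$ permutes the rays and the edges at
$\al$, preserving their cyclic order, and it fixes the edges. Hence
these rays are invariant.

Distinct edges at $\al$ lie in distinct components of
$K(f)\sm\{\al\}$. Otherwise, by local connectivity, their terminal
segments would lie on a Jordan curve in $K(f)$. The interior of this
curve would lie in a single Fatou component, and it would meet the
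basins of two distinct critical fixed points.

It follows that every corner at $\al$ contains at least one invariant
external ray. There are $d-1$ black corners in all, and there are
$d-1$ invariant external rays.
\end{proof}

Let $\Gc$ be the union of $\Tc$, the invariant external rays, and
$\infty$. Then $f(\Gc)=\Gc$. Black and white corners alternate along
the boundary of the disk $\Ch\sm\Tc$. By Lemma~\ref{l:rays}, the rays
cut this disk into $d-1$ simply connected \emph{faces}, each having
one white corner and one corner at $\infty$.

Let $Q$ be a face, and let $c$ be its white vertex. We regard $Q$ as
an infinite strip whose ends are $c$ and $\infty$. Each of its two
\emph{sides} $A$, $B$ runs from $c$ along an edge to a black vertex,
and then along an external ray to $\infty$. If $\da(c)=2$, the two
sides overlap in the plane; we always treat them as distinct boundary
arcs of the strip.

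For $p\in\{c,\infty\}$, the set $\Sigma_p=Q\cap U_p$ is a single
sector between consecutive invariant rays. Put $n=\da(p)$, and
introduce coordinates on $\Sigma_p$ by
$$
x=\frac{n-1}{2\pi}\log\frac1{|\zeta|},\qquad
y=\frac{n-1}{2\pi}\,\ta,
$$
where $\ta$ is the B\"ottcher angle measured from the side $A$. Then
$w=x+iy$ maps $\Sigma_p$ conformally or anticonformally onto the
half-strip $\{x>0,\ 0<y<1\}$, with $y=0$ on $A$ and $y=1$ on $B$.
Note that the value of $x$ at a point of an edge or a ray does not
depend on the face.

A formula involving $x$, $y$ and $n$ is always meant to hold in both
half-strips, with $n=\da(c)$ in one and $n=d$ in the other. For
example, $\{x\ge 1/n\}$ denotes the union of the two corresponding
subsets of $Q$.

\subsection{Two inverse branches}

\begin{lem}\label{l:branches}
There are univalent branches $g_A,g_B:Q\to Q$ of $f^{-1}$ with
disjoint images and with the following properties.
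\begin{enumerate}
\item The map $g_A$ extends to $A$, maps $A$ homeomorphically onto
itself, and fixes the black vertex on $A$. Its image contains a
neighborhood in $Q$ of each point of $A$. The same holds for $g_B$ and
$B$.
\item On $\Sigma_p$ we have $g_A(w)=w/n$ and $g_B(w)=i+(w-i)/n$.
\item We have $g_A(Q)\cap\Sigma_p=g_A(\Sigma_p)$ and
$g_B(Q)\cap\Sigma_p=g_B(\Sigma_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
The face $Q$ is simply connected and contains no critical value. Hence
every component of $f^{-1}(Q)$ is mapped conformally onto $Q$. Since
$f(\Gc)=\Gc$, each such component lies in one face. The map $f$ takes
$A$ homeomorphically onto itself, preserving its direction, and has no
critical point on the open arc $A$. Thus it takes points of $Q$ close
to $A$ to points of $Q$ close to $A$. This defines $g_A$, and $g_B$ is
defined in the same way. We obtain (1).

Near $A$, the map $f$ is $w\mapsto nw$, and near $B$ it is
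$w\mapsto i+n(w-i)$. This gives (2). In particular the branches are
distinct, so their images are disjoint. Finally, if $z\in\Sigma_p$ and
$f(z)\in Q$, then $f(z)\in Q\cap U_p=\Sigma_p$. This gives (3).
\end{proof}

\section{Proof of Theorem B}

We first estimate a Dirichlet integral on a single face. Then we
assemble the faces around $\al$ into a fundamental annulus.

\subsection{An estimate on one face}

Fix a face $Q$ with white vertex $c$, and put $Q_0=Q\sm\{x\ge1\}$. Let
$\Vc$ be the class of test functions $v:Q\to[0,1]$ such that:
\begin{itemize}
\item $v$ extends continuously by $0$ to $A$ and by $1$ to $B$;
\item $v=y$ on $\{x\ge1\}$;
\item the \emph{energy} $\mathcal E(v)=D_{Q_0}(v)$ is finite.
\end{itemize}
This class is not empty. Indeed, map $Q$ conformally onto a straight
strip of width one, and take the distance from the image of $A$. By
reflection, this function is smooth on the closed rectangles
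$\{\frac12\le x\le1\}$, where it can be interpolated with $y$.

For $v\in\Vc$, define functions on $Q$ by
$$
v_A=\begin{cases}v\circ g_A^{-1}&\text{on }g_A(Q),\\
1&\text{elsewhere},\end{cases}
\qquad
v_B=\begin{cases}v\circ g_B^{-1}&\text{on }g_B(Q),\\
0&\text{elsewhere}.\end{cases}
$$
By Lemma~\ref{l:branches}, if $g_A(z_j)$ converges to a point of
$Q\sm g_A(Q)$, then $z_j$ can accumulate only on $B$. Hence $v_A$ is
continuous. It is a test function whose gradient vanishes almost
everywhere off $g_A(Q)$, as one sees by truncating it at $1-\epsilon$
and letting $\epsilon\to0$. The same applies to $v_B$. Both functions
extend by $0$ to $A$ and by $1$ to $B$.

By Lemma~\ref{l:branches} again, $g_A(Q_0)=g_A(Q)\sm\{x\ge1/n\}$, and
likewise for $g_B$. Therefore
\begin{equation}\label{e:copy}
D_{Q\sm\{x\ge1/n\}}(v_A)=D_{Q\sm\{x\ge1/n\}}(v_B)=\mathcal E(v).
\end{equation}

We will also use the explicit function
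$$
h(x,y)=\min\Big(1,\frac y{s(x)}\Big),\qquad
s(x)=\min\Big(x,\frac12\Big).
$$
On the segment $x=1/n$ we have $v_A=h(x,y)$ and $v_B=1-h(x,1-y)$. The
Dirichlet integral of $h$ over $[1/n,1]\times[0,1]$ equals
\begin{equation}\label{e:tn}
t_n=\int_{1/n}^{1/2}\!\!\int_0^x\Big(\frac1{x^2}+\frac{y^2}{x^4}\Big)
dy\,dx+1=\frac43\log\frac n2+1.
\end{equation}

\begin{lem}\label{l:energy}
We have $\inf_{v\in\Vc}\mathcal E(v)\le t_{\da(c)}+t_d$.
\end{lem}

\begin{proof}
Given $v\in\Vc$, set
$$
v^*=\begin{cases}
\frac12(v_A+v_B)&\text{on }Q\sm\{x\ge1/n\},\\[2pt]
\frac12\big(h(x,y)+1-h(x,1-y)\big)&\text{on }\{x\ge1/n\}.
\end{cases}
$$
The two formulas agree for $x=1/n$, and the second one equals $y$ for
$x\ge\frac12$. Hence $v^*\in\Vc$. In each formula, the gradients of
the two non-constant terms are carried by disjoint sets. By
\eqref{e:copy} and \eqref{e:tn},
$$
\mathcal E(v^*)=\tfrac12\mathcal E(v)+\tfrac12\big(t_{\da(c)}+t_d\big).
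$$
Since the infimum is finite, the lemma follows.
\end{proof}

Put $Q_1=Q\sm\{x\ge2\}$. Since $n\ge2$, we have $g_A(Q_1)\subset Q_1$.

\begin{lem}\label{l:u}
There is a test function $u:Q\to[0,1]$, continuous up to the sides,
such that:
\begin{enumerate}
\item $u=0$ on $g_A(Q_1)$, while $u=1$ on $B$ and on $\{x\ge2\}$;
\item on $A$ we have $u=x-1$ where $1\le x\le2$, and $u=0$ between
these two segments;
\item $D_Q(u)\le\frac83\log(d\,\da(c))+3$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in\Vc$, set
$$
u=\begin{cases}
v_B&\text{on }Q\sm\{x\ge1/n\},\\
1-h(x,1-y)&\text{on }\{1/n\le x\le1\},\\
1-(2-x)\min(1,2-2y)&\text{on }\{1\le x\le2\},\\
1&\text{on }\{x\ge2\}.
\end{cases}
$$
The formulas agree on the common boundaries. Property (2) and the
second half of (1) are immediate.

The set $g_A(Q_1)$ is disjoint from $g_B(Q)$, so $u$ vanishes on its
part outside $\{x\ge1/n\}$. On the remaining part we have $x<2/n\le1$
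and $y<1/n\le\frac12$. There $h(x,1-y)=1$, and $u$ vanishes again.
This proves (1).

The third formula contributes $\frac23+\frac23$ to the Dirichlet
integral in each half-strip. Thus, by \eqref{e:copy} and \eqref{e:tn},
$$
D_Q(u)=\mathcal E(v)+t_{\da(c)}+t_d+\frac83.
$$
By Lemma~\ref{l:energy}, for any $\epsilon>0$ we can choose $v$ so
that
$$
D_Q(u)\le 2\big(t_{\da(c)}+t_d\big)+\frac83+\epsilon
=\frac83\log(d\,\da(c))+\frac{20}3-\frac83\log4+\epsilon.
$$
Since $\frac{20}3-\frac83\log4<3$, we obtain (3).
\end{proof}

\subsection{A fundamental annulus}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{l:rays}, the graph $\Gc$ has $2k$ corners at $\al$. Each
of them determines a face $Q$ and a side $A$ of $Q$ passing through
$\al$. Each $c_i$ is the white vertex for exactly two of these $2k$
pairs $(Q,A)$. The same face may occur twice, with different sides.

Take a separate copy of $Q_1$ for each pair, and glue the copies in
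their cyclic order along the initial segments $\{x<2\}$ of the edges
and rays at $\al$. Together with $\al$, they form an open topological
disk $W$. The inclusions of the pieces define a local homeomorphism
$W\to\C$, which makes $W$ a Riemann surface. The branches $g_A$ agree
along the edges and rays, and each maps its piece into itself. Hence
they define a univalent map $g:W\to W$ with $g(\al)=\al$ and
$g'(\al)=1/\la$.

By Lemma~\ref{l:u}(2), the functions $u$ on the pieces agree along the
edges and rays. They form a test function $u$ on $W$ that vanishes on
$g(W)$ and tends to $1$ at the border of $W$. In particular, $g(W)$ is
relatively compact in $W$. By Lemma~\ref{l:u}(3),
$$
D_W(u)\le\frac{16}3\sum_{i=1}^k\log(d\,\da(c_i))+6k.
$$

Let $M$ be the modulus of the annulus in $W$ between the closure of
$g(W)$ and the border of $W$. The Dirichlet principle gives
$1/M\le D_W(u)$. The conformal radii of $W$ and $g(W)$ at $\al$ have
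ratio $|\la|$, so the Gr\"otzsch inequality gives
$2\pi M\le\log|\la|$. Therefore
$$
\frac1{\log|\la|}\le\frac{D_W(u)}{2\pi}
\le\frac8{3\pi}\sum_{i=1}^k\log(d\,\da(c_i))+\frac{3k}\pi.
$$
Both $8/(3\pi)$ and $3/\pi$ are less than $1$, and $\da(c_i)\le d$.
\end{proof}

\section{Proof of Theorem C}

Since $\log\frac d{d-1}<\frac1{d-1}$, inequality \eqref{e:K} holds
whenever $\log|\la|\ge\frac1{d-1}$. We treat the three conditions in
turn.

\medskip

\noindent\textbf{Condition (1).} Here
$2m-1<\frac23(d-1)<(d-1)\log2$, and Theorem A applies.

\medskip

\noindent\textbf{Condition (2).} Here $kL\le d-1$, and Theorem B
applies.

\medskip

\noindent\textbf{Condition (3).} As in \cite{Cr}, we start from the
fixed point formula. Theorem B will control the contribution of the
other repelling fixed points.

Let $\al=\al_0,\al_1,\dots,\al_{b-1}$ be the repelling fixed points,
with multipliers $\la_j$ and valencies $k_j$. Then $b=d-m$ and
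$\sum k_j=d-1$. Define real numbers $X_j$, $Y_j$ by
$$
\frac1{\la_j-1}+\frac12=X_j+iY_j.
$$
Since $|\la_j|>1$, we have $X_j>0$. A direct computation gives
\begin{equation}\label{e:coth}
\coth\log|\la_j|=\frac{|\la_j|^2+1}{|\la_j|^2-1}
=X_j+\frac1{4X_j}+\frac{Y_j^2}{X_j}.
\end{equation}
The sum of $1/(1-f'(z))$ over all fixed points $z\in\C$ is zero
\cite[\S 12]{Mi}, and each critical point contributes $1$. Hence
\begin{equation}\label{e:index}
\sum_j X_j=m+\frac b2=d-\frac b2,\qquad \sum_j Y_j=0.
\end{equation}
If $b=1$, then \eqref{e:index} gives $\la_0=d/(d-1)$. So assume that
$b\ge2$, and set $J=d-1-k=\sum_{j\ge1}k_j$. Then $1\le b-1\le J$, and
condition (3) says that $3JL\le d-1$.

We have $\coth t\le1+1/t$ for $t>0$. By Theorem B, the left side of
\eqref{e:coth} is therefore at most $1+k_jL$. Since
$X_j+1/(4X_j)\ge1$, it follows that
$$
X_j\le1+k_jL,\qquad Y_j^2/X_j\le k_jL.
$$
The first of these inequalities, together with \eqref{e:index} and
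$L>\frac32$, yields
$$
X_0\ge d-\frac b2-(b-1)-JL\ge d-\frac12-\frac32J-JL\ge JL\ge1.
$$
The second one, together with the Cauchy--Schwarz inequality, yields
$$
Y_0^2=\Big(\sum_{j\ge1}Y_j\Big)^2
\le\sum_{j\ge1}X_j\cdot\sum_{j\ge1}\frac{Y_j^2}{X_j}
\le\Big(d-\frac b2-X_0\Big)JL\le\Big(d-\frac b2-X_0\Big)X_0.
$$
Substituting this into \eqref{e:coth}, we obtain
$$
\coth\log|\la_0|\le d-\frac b2+\frac1{4X_0}\le d-\frac34
<d-\frac12+\frac1{4d-2}=\coth\log\frac d{d-1}.
$$
Since $\coth$ decreases, $|\la_0|>d/(d-1)$.

\medskip

\noindent\textbf{The exceptional proportion.} Put $e=d-1$. By
Tischler's theorem, we may count bicolored plane trees with $e$ edges.
Such a tree with a marked black corner is the same as a rooted plane
tree, and the number of those is the Catalan number
$$
C_e=\frac1{e+1}\binom{2e}e\ge\frac{4^e}{(e+1)(2e+1)}.
$$
Each tree has $e$ black corners, so there are at least $C_e/e$
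conjugacy classes.

Let $C(t)=\sum_{j\ge0} C_jt^j$. The number of rooted plane trees with
$e$ edges and a root of valency $k$ is the coefficient of $t^e$ in
$(tC(t))^k$. Since $tC(t)=\frac12$ at $t=\frac14$, this number is at
most $4^e2^{-k}$. If \eqref{e:K} fails for some class, then by
condition (2) its tree has a black vertex of valency $k>e/L$, which we
may take as the root. Hence there are at most $4^e2^{1-e/L}$ such
classes. Their proportion is at most
$$
2e(e+1)(2e+1)\,2^{-e/L}\le4d^3\,2^{-(d-1)/L}.
$$
This completes the proof of Theorem C.\hfill\qed

\end{document}
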